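\documentclass[10pt,oneside,a4paper]{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\AAA}{\mathfrak{a}}
\newcommand{\BBB}{\mathfrak{b}}
\newcommand{\CCC}{\mathfrak{c}}
\newcommand{\DDD}{\mathfrak{d}}
\newcommand{\III}{\mathfrak{i}}
\newcommand{\RRR}{\mathfrak{r}}
\newcommand{\TTT}{\mathfrak{t}}
\newcommand{\UUU}{\mathfrak{u}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\Mod}{\mathsf{Mod}}
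\newcommand{\Bimod}{\mathsf{Bimod}}
\newcommand{\Sh}{\mathsf{Sh}}
\newcommand{\Fact}{\mathsf{Fact}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\aaa}{\mathcal{A}}
\newcommand{\bbb}{\mathcal{B}}
\newcommand{\ccc}{\mathcal{C}}
\newcommand{\eee}{\mathcal{E}}
\newcommand{\iii}{\mathcal{I}}
\newcommand{\kkk}{\mathcal{K}}
\newcommand{\nnn}{\mathcal{N}}
\newcommand{\ooo}{\mathcal{O}}
\newcommand{\uuu}{\mathcal{U}}
\newcommand{\vvv}{\mathcal{V}}

\title{A Hochschild Cohomology Comparison Theorem for sites}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hochschild cohomology, prestacks, Grothendieck topologies, ringed spaces}
\subjclass{16E40, 18D30, 18F10}

\begin{document}

\begin{abstract}
Lowen and Van den Bergh embedded the derived category of bimodules over
prestacks on a small category into that of graded bimodules over the
associated fibered categories. We prove such an embedding for an arbitrary
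Grothendieck topology, for dg prestacks, and with the grading coarsened along
any locally faithful functor. It follows that the Hochschild cohomology of the
module category of any ringed space is computed by sheaves of bimodules. We
also determine the finite categories over which the grading may be forgotten
altogether. They include more than posets, and the answer depends on the
ground ring.
\end{abstract}
\maketitle

\section{Introduction}
We work over a nonzero commutative ring $k$. Let $\aaa$ be a presheaf of
$k$-algebras on a small category $\uuu$. When $\uuu$ is a poset, the
\emph{Special Cohomology Comparison Theorem} (SCCT) of Gerstenhaber and Schack
\cite{GS1,GS2} identifies the $\Ext$ groups of $\aaa$-bimodules with $\Ext$
groups of bimodules over one algebra $\aaa!$. Lowen and Van den Bergh
\cite[Theorem 4.1]{LV} found a version for every small category: for
$k$-linear prestacks $\aaa$, $\bbb$ with associated $\uuu$-graded categories
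$\AAA$, $\BBB$, a natural functor
\begin{equation}\label{eq:LV}
\Pi^\ast:D(\Bimod(\aaa,\bbb))\lra D(\Bimod_\uuu(\AAA,\BBB))
\end{equation}
is fully faithful. Over a poset the grading can then be forgotten, and the
SCCT follows. Since then Stancu \cite{St} has extended the SCCT to relative
derived categories, and Dinh Van and Lowen \cite{DL} have compared the
corresponding cochain complexes for prestacks.

\medskip

All these results concern presheaves, that is, the trivial topology on $\uuu$.
Our main result removes this restriction. Call a graded bimodule a sheaf if it
is a sheaf in its contravariant variable, and let a superscript $\tau$
indicate sheaves.

\begin{theorem}[A special case of Theorem \ref{thm:main}]\label{thm:intro}
Let $\tau$ be any Grothendieck topology on $\uuu$. Then
\[
\Pi^\ast:D(\Bimod^\tau(\aaa,\bbb))\lra D(\Bimod^\tau_\uuu(\AAA,\BBB))
\]
is fully faithful, and its essential image consists of the complexes with
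fibered cohomology sheaves. If parallel arrows of $\uuu$ agree locally, the
functor remains fully faithful after forgetting the grading and sheafifying.
\end{theorem}

The trivial topology gives back \eqref{eq:LV}. Theorem \ref{thm:main} also
covers intermediate gradings and dg prestacks, with no flatness or boundedness
assumption. The proof combines a dg form of the resolution in
\cite[Lemma 3.9]{LV} with a descent criterion (Lemma \ref{lem:local}).

\medskip

Let $(S,\ooo)$ be a possibly noncommutative ringed space, over a field $k$ for
the moment. Its Hochschild cohomology is defined in \cite{LVab} as that of the
abelian category $\Mod(S)$ of sheaves of modules, whose deformations it
controls. In \S\ref{sec:ringed} we prove that for \emph{every} ringed space
\begin{equation}\label{eq:ringed}
\HH^\ast_{\mathrm{ab}}(\Mod(S))\cong\Ext^\ast_{\ooo\op\otimes\ooo}(\ooo,\ooo)
\end{equation}
as graded algebras, where $\Ext$ is taken in sheaves of bimodules. The
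comparison results of \cite{LVab} require a basis of $\ooo$-acyclic opens, or a
constant structure sheaf. Formula \eqref{eq:ringed} yields a local-to-global
spectral sequence. For quasi-compact schemes one was constructed by Lowen
\cite{Lqc}. For general ringed spaces Lowen and Van den Bergh announced a
construction through graded categories and hypercoverings (see
\cite{Lqc,Lsupp}), of which we know no published account. The idea of using
graded categories for this purpose is attributed in \cite{Lsupp} to Van den
Bergh.

\medskip

It is natural to expect that, for the trivial topology, the grading can be
forgotten only over categories equivalent to posets. This is false, and for
finite categories we find the exact range. For an arrow $g$, let
$\iii_g^\circ$ be the category of factorizations of $g$ into two noninvertible
arrows.

\begin{theorem}[A special case of Theorems \ref{thm:test} and \ref{thm:range}]
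Let $\uuu$ be a finite category. For a presheaf $M$ put
$M!=\bigoplus_{u:V\to U}M(V)$. The following are equivalent.
\begin{enumerate}
\item For every presheaf of $k$-algebras $\aaa$, the functor
$(-)!:D(\Bimod(\aaa))\to D(\Bimod(\aaa!))$ is fully faithful.
\item All endomorphisms in $\uuu$ are identities, and $\iii_g^\circ$ has the
$k$-homology of a point whenever $g$ is parallel to another arrow.
\end{enumerate}
\end{theorem}

More generally, we give a necessary and sufficient condition for all
categories with finite $\Hom$ sets. For arbitrary small categories we reduce
the question to the constant presheaf of algebras, but we have no
combinatorial criterion in that generality. The related comparison of
$\HH^\ast(k\uuu)$ with $H^\ast(\uuu,k)$ is studied in \cite{Xu,ST}.

An appendix treats nonfibered categories, for the trivial topology. There
$\BBB$ is any $k$-flat graded category, and a coarsening of the grading is then
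harmless exactly when it is faithful. We also show that \eqref{eq:LV} does not
extend to pairs of lax prestacks.

\section{Prestacks and graded dg categories}
This section fixes notation. We follow \cite{Lmap,LV} for graded categories
and \cite{Ke} for dg categories.

\subsection{Dg modules}
Complexes are unbounded, unadorned tensor products are over $k$, and Koszul
signs are understood. For a small dg category $\CCC$, the derived category of
right dg modules is $D(\CCC)$. Restriction $\phi^\ast$ along a dg functor
$\phi:\CCC\to\DDD$ has a left adjoint $L\phi_!$ and a right adjoint
$R\phi_\ast$ on derived categories. We have
\[
(R\phi_\ast X)(d)=\RHom_\CCC(\phi^\ast\DDD(-,d),X),
\]
and the counit $\phi^\ast R\phi_\ast X\to X$ is evaluation at identities.

\subsection{Fibered dg categories}
A \emph{$\uuu$-graded dg category} $\CCC$ has sets of objects $\CCC_U$ for
$U\in\uuu$, complexes $\CCC_u(C',C)$ for $u:V\to U$, $C'\in\CCC_V$,
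$C\in\CCC_U$, and unital associative compositions lying over those of $\uuu$.
Summing over $u$ gives an ordinary dg category $\tilde\CCC$. A
\emph{$\CCC$-module} is a right dg $\tilde\CCC$-module, and we write $D(\CCC)$
for $D(\tilde\CCC)$.

A cycle $\delta\in\CCC_u(C',C)$ of degree zero is \emph{cartesian} if all the
maps $\delta\circ-:\CCC_q(C'',C')\to\CCC_{uq}(C'',C)$ are isomorphisms. We call
$\CCC$ \emph{fibered} if there are cartesian arrows
$\delta_{u,C}:u^\ast C\to C$ for all $u$ and $C$. We fix these, with
$\delta_{1,C}=1_C$. Such data amount to a \emph{dg prestack}, that is, a
normalized pseudofunctor from $\uuu\op$ to small dg categories. The graded
category of a dg prestack $\aaa$ is given by
$\AAA_u(A',A)=\aaa(V)(A',u^\ast A)$.

Let $C\in\CCC_W$. For a morphism $h:g'\to g$ in $\uuu/W$ there is a unique
arrow $\delta_h:g'^\ast C\to g^\ast C$ over $h$ with
$\delta_{g,C}\delta_h=\delta_{g',C}$, and it is cartesian. This defines a dg
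functor
\[
\Psi_C:k(\uuu/W)\lra\tilde\CCC:g\mapsto g^\ast C.
\]
Thus a $\CCC$-module $X$ gives complexes of presheaves $\Psi_C^\ast X$ on the
slices $\uuu/W$.

\section{Module and bimodule categories over a site}
From now on $\tau$ is a Grothendieck topology on $\uuu$, and slices carry the
induced topology. The substance of this section is in Lemmas \ref{lem:local}
and \ref{lem:key}.

\subsection{Local modules}
Let $\CCC$ be fibered. A complex of presheaves is \emph{locally acyclic} if its
sheafification is acyclic. A $\CCC$-module $X$ is locally acyclic if all
$\Psi^\ast_CX$ are. Equivalently, each class $x\in H^\ast X(C)$ satisfies
$x\delta_{q,C}=0$ for all $q$ in some covering sieve. A map with locally acyclic
cone is a \emph{local quasi-isomorphism}. We let $D_\tau(\CCC)$ be the Verdier
quotient of $D(\CCC)$ by the locally acyclic modules.

If $\CCC$ is concentrated in degree zero, let $\Sh(\CCC)$ be the Grothendieck
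category of ordinary modules $X$ for which all $\Psi_C^\ast X$ are sheaves.
Sheafification is an exact left adjoint to the inclusion of $\Sh(\CCC)$ into
all modules, and as usual it identifies $D_\tau(\CCC)$ with $D(\Sh(\CCC))$.

A module, or a complex of presheaves, is \emph{local} if it is right orthogonal
in the derived category to the locally acyclic ones. We use the following
theorem \cite[\S7]{Kr}. If $H$ is a coproduct preserving cohomological functor
from a compactly generated triangulated category to a Grothendieck category,
then there is an exact localization functor whose kernel consists of the $X$
with $H(X[n])=0$ for all $n$. Take for $H(X)$ the family of sheafifications of
the $H^0\Psi_C^\ast X$. It follows that every module has a local
quasi-isomorphism to a local one, and that $D_\tau(\CCC)$ is equivalent to the
full subcategory of local objects of $D(\CCC)$.

\begin{lemma}\label{lem:local}
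A $\CCC$-module $X$ is local if and only if all $\Psi_C^\ast X$ are local.
\end{lemma}
\begin{proof}
To see that $\Psi_C^\ast$ preserves local objects, we show that $L\Psi_{C,!}$
preserves locally acyclic ones. Let $C\in\CCC_W$ and let $K$ be a semi-free,
locally acyclic complex of presheaves on $\uuu/W$. For $C'\in\CCC_V$ and
$f:U\to W$ we have
$\tilde\CCC(C',f^\ast C)\cong\bigoplus_{q:V\to U}\CCC_{fq}(C',C)$. Hence
\[
(\Psi_{C,!}K)(C')=\bigoplus_{g:V\to W}K(g)\otimes\CCC_g(C',C),
\qquad (x\otimes c)\delta_{q,C'}=K(q)x\otimes c\,\delta_{q,C'}.
\]
For every complex $F$ of $k$-modules, $K\otimes F$ is locally acyclic. Indeed,
the values of $K$ are semi-free over $k$, so we may replace $F$ by a semi-free
resolution, and then $K\otimes F$ lies in the localizing subcategory generated
by $K$. Take $F=\CCC_g(C',C)$. A cohomology class of the summand indexed by $g$
then vanishes in $K(gq)\otimes F$ for all $q$ in a covering sieve, and so also
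in $K(gq)\otimes\CCC_{gq}(q^\ast C',C)$. Since finite intersections of covering
sieves are covering, $\Psi_{C,!}K$ is locally acyclic.

Conversely, suppose that all $\Psi_C^\ast X$ are local. Let $Y$ be the cone of
a local quasi-isomorphism from $X$ to a local module. Each $\Psi_C^\ast Y$ is
both local and locally acyclic, hence acyclic. So $Y$ is acyclic and $X$ is
local.
\end{proof}

\begin{corollary}\label{cor:local}
Let $\phi$ be a $\uuu$-graded dg functor between fibered categories which
preserves cartesian arrows. Then $\phi^\ast$ preserves local modules and
locally acyclic modules.
\end{corollary}
\begin{proof}
We have $\Psi_C^\ast\phi^\ast\cong\Psi_{\phi C}^\ast$.
\end{proof}

\subsection{Bimodules}\label{sec:bimod}
Let $\aaa$, $\bbb$ be dg prestacks with graded categories $\AAA$, $\BBB$. An
\emph{$\aaa$-$\bbb$-bimodule} is a module over the fibered category $\RRR$ of
$\aaa\op\otimes\bbb$. The objects of $\RRR$ over $W$ are the pairs
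$(B,A)\in\BBB_W\times\AAA_W$, and for $g:V\to W$
\[
\RRR_g((B',A'),(B,A))=\BBB_g(B',B)\otimes\aaa(V)(g^\ast A,A').
\]
The cartesian arrows are $\delta_{g,B}\otimes 1$. We write $P_{B,A}$ for the
module represented by $(B,A)$.

Let $\psi:\uuu\to\vvv$ be a functor between small categories. It makes $\AAA$
and $\BBB$ into $\vvv$-graded categories. A \emph{$\vvv$-graded
$\AAA$-$\BBB$-bimodule} is a module over the following $\uuu$-graded category
$\TTT_\psi$. Its objects over $V$ are the triples $(B,v,A)$ with $B\in\BBB_V$,
$A\in\AAA_U$ for some $U$, and $v:\psi V\to\psi U$. Its morphisms are
\[
(\TTT_\psi)_q((B',v',A'),(B,v,A))=
\bigoplus_{p:\ \psi(p)v\psi(q)=v'}\BBB_q(B',B)\otimes\AAA_p(A,A').
\]
This category is fibered, with $q^\ast(B,v,A)=(q^\ast B,v\psi(q),A)$ and
cartesian arrows $\delta_{q,B}\otimes1$. So $D_\tau(\TTT_\psi)$ is defined. The
values of a $\TTT_\psi$-module are written $X_v(B,A)$.

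For $\psi=1_\uuu$ we write $\TTT$, and we obtain the graded bimodules of
\cite{Lmap,LV}. If $\vvv$ is the terminal category $\ast$, we obtain ordinary
$\tilde\AAA$-$\tilde\BBB$-bimodules.

\subsection{The comparison functors}\label{sec:functors}
There are graded dg functors
\[
\Pi:\TTT\to\RRR:(B,u,A)\mapsto(B,u^\ast A),\qquad
\Theta:\TTT\to\TTT_\psi:(B,u,A)\mapsto(B,\psi u,A).
\]
On morphisms $\Theta$ is the inclusion, and $\Pi(b\otimes a)=b\otimes\bar a$,
where $\bar a:q^\ast u^\ast A\to u'^\ast A'$ is determined by
$\delta_{u',A'}\bar a=a\,\delta_{u,A}\delta_{q,u^\ast A}$. Both preserve
cartesian arrows. The left adjoint of $\Theta^\ast$ is the exact functor
\[
(\Theta_!X)_v(B,A)=\bigoplus_{\psi u=v}X_u(B,A),
\]
since a map from this module to $Y$ is a compatible family of maps
$X_u\to Y_{\psi u}$. The \emph{comparison functor} is
$T_\psi=\Theta_!\Pi^\ast$. Explicitly,
\[
(T_\psi M)_v(B,A)=\bigoplus_{\psi u=v}M(B,u^\ast A).
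\]
If $\aaa=\bbb$, it sends the diagonal bimodule to the diagonal bimodule.

\subsection{Locally fibered bimodules}
Let $X$ be a $\TTT$-module. For $V\xrightarrow{u}U\xrightarrow{p}U'$,
$B\in\BBB_V$ and $A\in\AAA_{U'}$, left multiplication by $\delta_{p,A}$ is a map
of complexes of presheaves on $\uuu/V$
\begin{equation}\label{eq:fib}
\Psi^\ast_{(B,u,p^\ast A)}X\lra\Psi^\ast_{(B,pu,A)}X.
\end{equation}
\begin{definition}
The module $X$ is \emph{homotopy fibered} if all maps \eqref{eq:fib} are
quasi-isomorphisms, and \emph{locally fibered} if they are local
quasi-isomorphisms.
\end{definition}
For $X=\Pi^\ast M$ these maps are isomorphisms, because
$u^\ast p^\ast A\cong(pu)^\ast A$.

\subsection{Natural systems}
For a small category $\ccc$, the category $\Fact(\ccc)$ has the arrows of
$\ccc$ as objects, and a morphism $u\to u'$ is a pair $(q,p)$ with $puq=u'$. A
\emph{natural system} is a functor $\Fact(\ccc)\to\Mod(k)$ \cite{BW}. Let
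$\nnn(\ccc)$ be the nerve, and let $|\sigma|$ be the composite of a simplex
$\sigma=(V_0\to\dots\to V_n)$. For a complex $F$ of natural systems, the
Baues--Wirsching complex $\CC(\ccc,F)$ is the product totalization of the
cosimplicial complex
\[
n\mapsto\prod_{\sigma\in\nnn_n(\ccc)}F(|\sigma|).
\]
It is the complex of maps to $F$ from a projective resolution of the constant
system, so it preserves quasi-isomorphisms.

\begin{lemma}\label{lem:terminal}
Suppose that $\ccc$ has a terminal object $t$ and that all maps
$F(u)\to F(pu)$ are quasi-isomorphisms. Then the projection
$\CC(\ccc,F)\to F(1_t)$ at the vertex $t$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
Put $G(V)=F(V\to t)$. This is a complex of presheaves, which we view as a
complex of natural systems through the source of an arrow. The maps
$F(V\to U)\to G(V)$ form a quasi-isomorphism, so we may replace $F$ by $G$. Now
$\CC(\ccc,G)=\Hom(R,G)$ with $R_n=\bigoplus_\sigma k\ccc(-,V_0)$. As $R(V)$ is
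the chain complex of the nerve of $V/\ccc$, the complex $R$ is a projective
resolution of the constant presheaf $k\ccc(-,t)$. Hence the inclusion
$k\ccc(-,t)\to R$ at the vertex $t$ is a homotopy equivalence.
\end{proof}

\subsection{Resolutions}
Let $(B,A)\in\RRR_W$. The arrows $\delta_h$ define a dg functor
\[
\Phi_{B,A}:k\Fact(\uuu/W)\op\lra\tilde\TTT:
(V\xrightarrow{u}U\xrightarrow{f}W)\mapsto((fu)^\ast B,u,f^\ast A).
\]
For $g:Z\to W$, let $\iii_g=g/(\uuu/W)$ be the category of factorizations
$Z\xrightarrow{y}U\xrightarrow{f}W$ of $g$. We write its objects as $(y,f)$. The
object $(1,g)$ is initial.

The next lemma is the dg form of \cite[Lemma 3.9]{LV}. The resolution and its
contraction come from there; we sort the terms by the categories $\iii_g$.

\begin{lemma}\label{lem:key}
For $X\in D(\TTT)$ there is a natural isomorphism
\[
(R\Pi_\ast X)(B,A)\cong\CC(\uuu/W,\Phi^\ast_{B,A}X).
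\]
Under it, the counit $(R\Pi_\ast X)(B,A)\to X_{1_W}(B,A)$ is the projection at
the vertex $1_W$.
\end{lemma}
\begin{proof}
Consider the simplicial $\TTT$-module
\[
Q_n=\bigoplus_{\sigma\in\nnn_n(\uuu/W)}\tilde\TTT(-,\Phi_{B,A}|\sigma|).
\]
Its direct sum totalization $Q$ is semi-free, and
$\Hom(Q,X)=\CC(\uuu/W,\Phi_{B,A}^\ast X)$. Define
$\epsilon:Q_0\to\Pi^\ast P_{B,A}$ by sending the generator at the vertex $f$ to
the cartesian arrow $(f^\ast B,f^\ast A)\to(B,A)$. The generator at $1_W$ goes
to the identity. So it suffices to show that $\epsilon$ is an augmentation
inducing a quasi-isomorphism $Q\to\Pi^\ast P_{B,A}$.

Evaluate at $(B',u',A')$, with $u':V'\to U'$. The summand of
$\sigma=(V_0\to\dots\to V_n\xrightarrow{f}W)$ becomes
\[
\bigoplus_{p|\sigma|q=u'}\BBB_q(B',(f|\sigma|)^\ast B)\otimes\AAA_p(f^\ast A,A').
\]
Put $g=f|\sigma|q$. Composition with a cartesian arrow identifies the first
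factor with $\BBB_g(B',B)$, and the pair $(q,\sigma)$ is an $n$-simplex of
$\iii_g$. Therefore
\begin{gather*}
(Q_n)_{u'}(B',A')=\bigoplus_{g:V'\to W}\BBB_g(B',B)\otimes
\bigoplus_{(i_0\to\dots\to i_n)\in\nnn_n(\iii_g)}G_g(i_n),\\
G_g(y,f)=\bigoplus_{py=u'}\AAA_p(f^\ast A,A').
\end{gather*}
Here $G_g$ is a contravariant functor on $\iii_g$, with $h$ acting by
$a\mapsto a\delta_h$. The face $\partial_j$ omits $i_j$, the last face also
applies $G_g$, and no face affects $\BBB_g(B',B)$. On the other hand
\[
(\Pi^\ast P_{B,A})_{u'}(B',A')=\bigoplus_g\BBB_g(B',B)\otimes\AAA_{u'}(g^\ast A,A')
=\bigoplus_g\BBB_g(B',B)\otimes G_g(1,g).
\]
In these terms $\epsilon$ is $b\otimes a\mapsto b\otimes a\delta_y$ on the
summand of $i_0=(y,f)$, so it is induced by the unique arrow $(1,g)\to i_0$. It
is thus an augmentation. Placing the initial object $(1,g)$ in front of a
simplex defines an extra degeneracy, consisting of maps of complexes. Hence
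$\epsilon$ is a homotopy equivalence at each object.
\end{proof}

\section{The Cohomology Comparison Theorem over a site}
\subsection{Main result}
Write $u\sim u'$ if $u,u':V\to U$ are parallel and $\psi u=\psi u'$. The functor
$\psi$ is \emph{locally faithful} if for all $u\sim u'$ the sieve
$\{q\mid uq=u'q\}$ covers $V$. Faithful functors, such as $1_\uuu$, are locally
faithful for every topology.

\begin{theorem}\label{thm:main}
Let $(\uuu,\tau)$ be a small site, $\psi:\uuu\to\vvv$ a locally faithful
functor, and $\aaa$, $\bbb$ dg prestacks on $\uuu$. Then $T_\psi$ induces a
fully faithful functor
\[
T_\psi:D_\tau(\RRR)\lra D_\tau(\TTT_\psi).
\]
A bimodule $Y$ lies in its essential image if and only if $\Theta^\ast Y$ is
locally fibered and $\Theta_!\Theta^\ast Y\to Y$ is a local quasi-isomorphism.
\end{theorem}
\begin{proof}
We first treat $\Pi^\ast:D(\RRR)\to D(\TTT)$. Let $X$ be homotopy fibered. Then
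Lemma \ref{lem:terminal} applies to $\Phi_{B,A}^\ast X$. By Lemma
\ref{lem:key}, the counit $\Pi^\ast R\Pi_\ast X\to X$ is a quasi-isomorphism at
all objects $(B,1_W,A)$. Its source and target are homotopy fibered, so their
values at $(B,u,A)$ are naturally quasi-isomorphic to those at
$(B,1,u^\ast A)$. Thus the counit is invertible, and $X$ is in the essential
image. Taking $X=\Pi^\ast M$, the triangle identity shows that $\Pi^\ast$
inverts the unit $M\to R\Pi_\ast\Pi^\ast M$. As $\Pi$ is surjective on objects,
the unit itself is invertible. So $\Pi^\ast$ is fully faithful.

By Corollary \ref{cor:local}, $\Pi^\ast$ induces a functor
$D_\tau(\RRR)\to D_\tau(\TTT)$, which may be identified with its restriction to
local objects. This functor is therefore fully faithful. Being locally fibered
is invariant under local quasi-isomorphisms, so it holds on the essential
image. Conversely, let $X$ be locally fibered. We may assume that $X$ is local.
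By Lemma \ref{lem:local}, the maps \eqref{eq:fib} are local quasi-isomorphisms
between local complexes, hence quasi-isomorphisms. So $X$ is homotopy fibered
and lies in the essential image.

Finally, the exact functors $\Theta^\ast$ and $\Theta_!$ preserve locally
acyclic modules. For $\Theta_!$ this holds because a class in a direct sum has
finitely many components. Hence their adjunction descends to the Verdier
quotients. Its unit is the inclusion
\[
X_u(B,A)\lra\bigoplus_{u'\sim u}X_{u'}(B,A).
\]
If $uq=u'q$, right multiplication by $\delta_{q,B}$ carries the summand indexed
by $u'$ into the image of the unit. By local faithfulness, the cokernel of the
unit is locally acyclic. Thus $\Theta_!:D_\tau(\TTT)\to D_\tau(\TTT_\psi)$ is
fully faithful, and its essential image consists of the objects with invertible
counit. Composing with $\Pi^\ast$ gives both assertions.
\end{proof}

Theorem \ref{thm:intro} is the case of linear prestacks, with $\psi=1_\uuu$ or
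$\vvv=\ast$.

\section{The Special Cohomology Comparison Theorem for ringed spaces}
\label{sec:ringed}
In this section $\vvv=\ast$, and parallel arrows of $\uuu$ agree locally. For
instance, $\uuu$ may be any poset with any topology.

A dg category is \emph{$k$-cofibrant} if its $\Hom$ complexes are cofibrant over
$k$. Let $\mathcal G$ be a $k$-linear Grothendieck category, $\III$ its category
of injectives, and $\bar\III\to\III$ a $k$-cofibrant resolution. By
\cite[Theorem 6.6]{LVab}, $\HH^\ast_{\mathrm{ab}}(\mathcal G)$ is the $\Ext$
algebra of the diagonal $\bar\III$-bimodule. As in \cite[\S2.5]{LVab},
constructions involving $\III$ take place in a larger universe.

Let $\aaa$ be a $k$-linear prestack. By a \emph{resolution} of $\aaa$ we mean a
morphism $\bar\aaa\to\aaa$ from a prestack of $k$-cofibrant dg categories which
is bijective on objects and a quasi-isomorphism on $\Hom$ complexes. Over a field
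one takes $\bar\aaa=\aaa$. For a presheaf of algebras over any $k$, one applies
a functorial cofibrant replacement of dg algebras.

\begin{theorem}\label{thm:ab}
Let $\bar\aaa\to\aaa$ be a resolution, and let $\bar\RRR$ be the fibered
category of $\bar\aaa\op\otimes\bar\aaa$. There is an isomorphism of graded
algebras
\[
\HH^\ast_{\mathrm{ab}}(\Sh(\AAA))\cong
\Ext^\ast_{D_\tau(\bar\RRR)}(\bar\aaa,\bar\aaa).
\]
\end{theorem}
\begin{proof}
Let $\UUU=\tilde\AAA$, and let $\bar\UUU\to\UUU$ be the $k$-cofibrant resolution
given by $\bar\aaa$. Since $T_\psi\bar\aaa=\bar\UUU$, Theorem \ref{thm:main}
identifies the right hand side with $\Ext^\ast(Z,Z)$, computed in
$\bar\UUU$-bimodules, for any local quasi-isomorphism $\bar\UUU\to Z$ with $Z$
local. We construct $Z$ by Keller's bimodule method \cite{Ke2}; compare
\cite[Lemma 5.4.2]{LVab}.

Put $\mathcal G=\Sh(\AAA)$ and consider the $\bar\III$-$\bar\UUU$-bimodule
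$Y(A,I)=I(A)$. Since sheafification is exact, injective sheaves are injective
$\UUU$-modules. So $\bar\III\to\RHom_{\bar\UUU}(Y,Y)$ is a quasi-isomorphism. By
adjunction, the functor $-\otimes^L_{\bar\III}Y$ induces an isomorphism of
algebras
\[
\HH^\ast_{\mathrm{ab}}(\mathcal G)\cong\Ext^\ast(Y,Y).
\]

The functor $Y\otimes^L_{\bar\UUU}-$ has the right adjoint
$H=\RHom_{\bar\III\op}(Y,-)$. Put $Z=H(Y)$, and let $\eta:\bar\UUU\to Z$ be the
unit. Fix $A\in\UUU$, let $h_A$ be the sheafification of $\UUU(-,A)$, and choose
an injective resolution $h_A\to J$ in $\mathcal G$. Then
\[
\mathcal G(J,-)\lra\mathcal G(h_A,-)=Y(A,-)
\]
is a resolution by representable left $\III$-modules. The Yoneda lemma gives
$Z(-,A)\cong J$ in $D(\bar\UUU)$, and under this isomorphism $\eta$ becomes
$\bar\UUU(-,A)\to h_A\to J$. In particular $Z$ has small cohomology, so we may
take it to be small, and $\eta$ is a local quasi-isomorphism.

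The complex $J$ is local: it is a bounded below complex of injective
$\UUU$-modules, and maps to it factor through sheafification. Since
$\Psi^\ast_{(B,1,A)}Z=\Psi_B^\ast Z(-,A)$, Lemma \ref{lem:local} shows that $Z$
is local. Now consider
\[
\Ext^\ast(Y,Y)\xrightarrow{\ H\ }\Ext^\ast(Z,Z)
\xrightarrow{\ \eta^\ast\ }\Ext^\ast(\bar\UUU,Z).
\]
The composite is the adjunction bijection, and $\eta^\ast$ is bijective because
$Z$ is local. So the algebra map $H$ is an isomorphism.
\end{proof}

\begin{corollary}
Let $(S,\ooo)$ be any ringed space over a field $k$. Then \eqref{eq:ringed}
holds, and there is a convergent first quadrant spectral sequence
\[
E_2^{pq}=H^p\bigl(S,\mathcal{E}xt^q_{\ooo\op\otimes\ooo}(\ooo,\ooo)\bigr)
\Longrightarrow\HH^{p+q}_{\mathrm{ab}}(\Mod(S)).
\]
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:ab} to the poset of opens of $S$ with its usual
topology, and use the local-to-global spectral sequence for $\Ext$.
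\end{proof}

\begin{remark}
For sheaves of algebras $\aaa$, $\bbb$ on $S$, the essential image in Theorem
\ref{thm:main} can be read off from stalks. View a bimodule $Y$ as a linear
functor $U\mapsto Y(U)$ from $\tilde\AAA$ to complexes of $\bbb$-modules. It
comes from a complex of sheaves of $\aaa$-$\bbb$-bimodules exactly when
$Y(U)_s$ is acyclic for $s\notin U$ and $Y(V)_s\to Y(U)_s$ is a
quasi-isomorphism for $s\in V\subseteq U$.
\end{remark}

\section{The range of the Special Cohomology Comparison Theorem}
In this section the topology is trivial and $\psi$ is arbitrary. We say that
$\psi$ has the \emph{comparison property} if $T_\psi:D(\RRR)\to D(\TTT_\psi)$ is
fully faithful for all dg prestacks $\aaa$, $\bbb$. We fix an injective
cogenerator $E$ of $\Mod(k)$.

\subsection{The obstruction}
For $W\in\uuu$, let $\eee_W$ be the category of pairs $g,g':V\to W$, with
morphisms $q:(gq,g'q)\to(g,g')$. Let $j:\eee_W\to\uuu$ be the projection. A
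complex $N$ of presheaves on $\eee_W$ defines a complex of natural systems on
$\uuu/W$ by
\[
\kkk_N(V\xrightarrow{u}U\xrightarrow{f}W)=
\Bigl(\bigoplus_{u'\sim u}N(fu,fu')\Bigr)\Big/N(fu,fu).
\]
Here we divide by the summand $u'=u$, and $(q,p)$ maps the summand $u'$ to the
summand $pu'q$ through $N(q)$. Put
\[
\Delta_W(N)=\CC(\uuu/W,\kkk_N).
\]
If $N=j^\ast M$, the value of $\kkk_N$ above is $M(V)\otimes\kkk(u)$, where
$\kkk$ is the natural system on $\uuu$ given by
$\kkk(u)=k\{u'\mid u'\sim u\}/ku$. For $\vvv=\ast$, this is up to isomorphism the
complement of the constant system used by Xu \cite{Xu}.

\begin{lemma}\label{lem:cone}
Let $M\in D(\RRR)$ and $(B,A)\in\RRR_W$, and put
$N(g,g')=M(g^\ast B,g'^\ast A)$. The cone of the unit
$M\to R\Pi_\ast\Theta^\ast T_\psi M$, evaluated at $(B,A)$, is $\Delta_W(N)$.
\end{lemma}
\begin{proof}
Let $X$ be the cokernel of the injection
$\Pi^\ast M\to\Theta^\ast\Theta_!\Pi^\ast M$. Since
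$M\cong R\Pi_\ast\Pi^\ast M$, the cone is $R\Pi_\ast X$. The isomorphisms
$u'^\ast f^\ast A\cong(fu')^\ast A$ give $\Phi_{B,A}^\ast X\cong\kkk_N$. Apply
Lemma \ref{lem:key}.
\end{proof}

\begin{theorem}\label{thm:test}
For any functor $\psi:\uuu\to\vvv$ the following are equivalent.
\begin{enumerate}
\item $\psi$ has the comparison property.
\item For the constant prestacks $\aaa=\bbb=\underline k$, the functor $T_\psi$
preserves all $\Ext$ groups between presheaves of $k$-modules.
\item $\Delta_W(N)$ is acyclic for all $W$ and all complexes $N$.
\end{enumerate}
If the classes of $\sim$ are finite, they are also equivalent to the following.
\begin{enumerate}
\item[(4)] For every arrow $g$ of $\uuu$, the complex
\[
C_n(g)=\bigoplus_{\sigma\in\nnn_n(\iii_g)}\Hom_k(\kkk(|\sigma|),k),
\]
with the transpose of the Baues--Wirsching differential, is acyclic.
\end{enumerate}
\end{theorem}
\begin{proof}
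Lemma \ref{lem:cone} gives (3)$\Rightarrow$(1), and (1)$\Rightarrow$(2) is
clear. On cohomology, the unit at $(B,A)$ is the map
$\Ext^\ast(P_{B,A},M)\to\Ext^\ast(T_\psi P_{B,A},T_\psi M)$. So by the same
lemma, (2) says that $\Delta_W(j^\ast M)$ is acyclic for all $W$ and all
presheaves $M$ on $\uuu$.

Assume this, and let $N$ be an injective presheaf on $\eee_W$. Put
$M(V)=\bigoplus_{g,g':V\to W}N(g,g')$. The inclusion $N\to j^\ast M$ splits, so
$\Delta_W(N)$ is acyclic. The functor $N\mapsto\kkk_N$ is exact. Hence an
injective resolution and a first quadrant double complex give acyclicity for
all bounded below $N$. An arbitrary $N$ is the limit of its canonical
truncations $N_{\ge-n}$. This tower is surjective and eventually constant in each
degree. Therefore $\Delta_W(N)$ is the limit of the surjective tower of acyclic
complexes $\Delta_W(N_{\ge-n})$, and is acyclic. This proves
(2)$\Rightarrow$(3).

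Now let the classes of $\sim$ be finite. Each $\kkk(u)$ is free of finite rank,
so $M\mapsto\Delta_W(j^\ast M)$ commutes with products. Every presheaf has a
right resolution by products of the presheaves $M_Z=E^{\uuu(Z,-)}$. Thus (2)
holds exactly when all $\Delta_W(j^\ast M_Z)$ are acyclic. A simplex of $\uuu/W$
together with an arrow $Z\to V_0$ is a simplex of a unique $\iii_g$, whence
\begin{equation}\label{eq:coinduced}
\Delta_W(j^\ast M_Z)=\prod_{g:Z\to W}\CC(\iii_g,E\otimes\kkk)
=\prod_{g:Z\to W}\Hom_k(C_\bullet(g),E).
\end{equation}
This proves (2)$\Leftrightarrow$(4).
\end{proof}

\subsection{A topological criterion}
We say that $\uuu$ has \emph{finite length} if, for each arrow $u$, the number
of noninvertible factors in a factorization of $u$ is bounded. Let $\ell(u)$ be
the maximum. Groupoids and free categories have finite length. Let
$\iii_g^\circ\subseteq\iii_g$ be the full subcategory of the $(y,f)$ with $y$ and
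$f$ noninvertible. A category is \emph{$k$-acyclic} if its nerve has the
$k$-homology of a point; in particular it is nonempty.

\begin{theorem}\label{thm:range}
Let $\uuu$ be finite, or of finite length. Then $\uuu\to\ast$ has the comparison
property if and only if
\begin{enumerate}
\item[(a)] every endomorphism in $\uuu$ is an identity, and
\item[(b)] $\iii_g^\circ$ is $k$-acyclic for every arrow $g$ which is parallel to
an arrow $g'\ne g$.
\end{enumerate}
\end{theorem}
\begin{proof}
Conditions (a), (b) and Theorem \ref{thm:test}(2) are invariant under
equivalence, so we take $\uuu$ skeletal.

We first show that (a) is necessary. Let $e\neq1$ be an endomorphism of $Z$.
Suppose that $\uuu$ is finite, and choose $0\ne x\in E$. The cochain
$(y,f)\mapsto x\otimes yef$ in $\CC^0(\iii_{1_Z},E\otimes\kkk)$ is a cocycle,
because $hyef=y'ef'h$ for $h:(y,f)\to(y',f')$. It is nonzero at $(1,1)$. By
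\eqref{eq:coinduced} the comparison property fails.

Suppose instead that $\uuu$ has finite length. Then the factors of an invertible
arrow are invertible, since a factorization of an identity can be repeated. So
there is a presheaf $M$ with $M(Z)=k$ and all other values zero, on which
automorphisms of $Z$ act as $1$ and all other arrows as $0$. Define a
$0$-cochain of $\Delta_Z(j^\ast M)$ by $c(f)=1\otimes f^{-1}ef$ for invertible
$f$, and $c(f)=0$ otherwise. For $f=f'h$ we have $h\,c(f)=c(f')\,h$: both sides
equal $1\otimes f'^{-1}ef$ if $f$ is invertible, and both vanish if not. So $c$
is a nonzero cocycle, and again the comparison property fails.

From now on assume (a). Then $\uuu$ has no cycles of nonidentity arrows, so it
has finite length in both cases. Let $N$ be a presheaf on $\eee_W$. We use the
filtration by intervals familiar from incidence algebras (compare \cite{Ci}). In
the normalized subcomplex of $\Delta_W(N)$, let $F^m$ consist of the cochains
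vanishing on all $\sigma$ with $\ell(|\sigma|)<m$. This is a complete decreasing
filtration by subcomplexes. We have $F^0=F^1$, because $\kkk_N$ vanishes on
identities.

The two outer faces of a nondegenerate simplex lower $\ell(|\sigma|)$, and the
inner faces preserve $|\sigma|$. The nondegenerate $n$-simplices with a given
composite $V\xrightarrow{u}U\xrightarrow{f}W$, $u\ne1$, correspond to the
nondegenerate $(n-2)$-simplices of $\iii_u^\circ$, with the empty simplex for
$n=1$. So for $m\geq1$, in terms of reduced cochains,
\begin{equation}\label{eq:gr}
F^m/F^{m+1}\cong\prod_{(u,f):\ \ell(u)=m}
\tilde C^{\bullet-2}\bigl(\iii_u^\circ,\kkk_N(u,f)\bigr).
\end{equation}
The factor $(u,f)$ is zero if $u$ is parallel to no other arrow. It is acyclic if
$\iii_u^\circ$ is $k$-acyclic, since the reduced chain complex over $k$ is then
contractible. Hence (b) makes $\Delta_W(N)$ acyclic for all presheaves $N$, which
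gives Theorem \ref{thm:test}(2).

If (b) fails, choose a counterexample $g:Z\to W$ with $\ell(g)$ minimal, and an
arrow $g'\ne g$ parallel to it. Let $N$ have value $E$ at $(g,g')$ and zero
elsewhere. Then $\kkk_N(u,f)=0$ unless $fu=g$. If $fu=g$ and $f\ne1$, then
$\ell(u)<\ell(g)$, so this factor of \eqref{eq:gr} is acyclic by minimality. Only
the factor $(g,1)$ remains, and $\kkk_N(g,1)=E$. Therefore
\[
H^n\Delta_W(N)\cong\Hom_k\bigl(\tilde H_{n-2}(\iii_g^\circ,k),E\bigr).
\]
This is nonzero for some $n$, so Theorem \ref{thm:test}(3) fails.
\end{proof}

\begin{example}
Let $\uuu$ be the free category on a quiver. For a path $g$ of length at least
two, $\iii_g^\circ$ is a nonempty chain. So the SCCT holds over $\uuu$ exactly
when the quiver has no oriented cycles and no edge is parallel to another path.
It holds for a square which does not commute, and fails for a triangle which does
not commute.
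\end{example}

\begin{example}
Let $P$ be the face poset of a triangulation of the real projective plane. To the
disjoint union $P\sqcup\{x\}$ add objects $Z$, $W$ and unique arrows
$Z\to y\to W$ for each $y$. Let there be two arrows $Z\to W$: the common
composite through the points of $P$, and the composite through $x$. Their
categories $\iii^\circ$ are $P$ and a point. The SCCT holds over this finite
category if and only if $2$ is invertible in $k$.
\end{example}

\begin{example}
Theorem \ref{thm:range} needs some finiteness assumption. Let $\uuu$ have the
rational numbers as objects, with $\uuu(x,y)=\mathbb Z/2$ for $x<y$,
$\uuu(x,x)=\{0\}$, no other arrows, and addition as composition. Then (a) holds.
So does (b), since the categories $\iii_g^\circ$ in question are directed posets.
But $\kkk$ is the subsystem of the constant system supported on the nonidentity
arrows. Thus $\Delta_W(j^\ast\underline k)$ computes the cohomology of the
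connected nerve of $\uuu/W$ relative to its set of vertices. This is nonzero in
degree one.
\end{example}

\appendix
\section{Relation with nonfibered categories}
The topology remains trivial. The definitions of $\RRR$, $\TTT_\psi$ and $T_\psi$
in \S\ref{sec:bimod} and \S\ref{sec:functors} make sense for any graded dg
category $\BBB$. Call $\BBB$ \emph{$k$-flat} if tensoring with each of its $\Hom$
complexes preserves acyclicity. Over a field this is automatic.

\begin{theorem}
The functor $T_\psi:D(\RRR)\to D(\TTT_\psi)$ is fully faithful for all dg
prestacks $\aaa$ and all $k$-flat $\uuu$-graded dg categories $\BBB$ if and only
if $\psi$ is faithful.
\end{theorem}
\begin{proof}
Let $\psi$ be faithful. Then $\Theta^\ast\Theta_!=1$, so we need only treat
$\Pi^\ast$. For $V\in\uuu$, let $\AAA^V$ be the dg category of pairs
$(u:V\to U,\ A\in\AAA_U)$, with morphism complexes
$\bigoplus_{pu=u'}\AAA_p(A,A')$. The functor
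$\pi:\AAA^V\to\aaa(V):(u,A)\mapsto u^\ast A$ has the fully faithful left adjoint
$\iota:A\mapsto(1,A)$. On left modules this gives $\pi^\ast=L\iota_!$, which is
fully faithful. Hence the counit $L\pi_!\pi^\ast\to1$ is invertible.

For $B\in\BBB_V$ we have $(\Pi^\ast M)(B,-)=\pi^\ast M(B,-)$. By adjunction we get
a natural map, compatible with the counits,
\[
L\pi_!\bigl(X(B,-)\bigr)\lra(L\Pi_!X)(B,-).
\]
If $X$ is represented by $(B_0,u,A)$, then
$X(B,-)=\bigoplus_q\BBB_q(B,B_0)\otimes\AAA^V((uq,A),-)$. By flatness, the map
identifies both sides with
$\bigoplus_q\BBB_q(B,B_0)\otimes\aaa(V)((uq)^\ast A,-)$. Both sides are
triangulated functors of $X$ preserving coproducts, so the map is always
invertible. Thus $L\Pi_!\Pi^\ast\to1$ is invertible, and $\Pi^\ast$ is fully
faithful.

Conversely, fix $u:V\to U$. Take $\aaa=\underline k$, and identify the objects of
$\AAA$ with those of $\uuu$. Let $\BBB$ have two objects, $B'$ over $V$ and $B$
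over $U$, and a basis consisting of their identities and one arrow $B'\to B$ over
$u$. Then $\tilde\RRR$ is the path category of a single arrow. Let $M$ and $M'$
be the modules with value $k$ at $B$ and at $B'$ respectively, and zero at the
other object. We have $\Ext^1(M,M')=k$. The projective resolution
\[
0\to\tilde\TTT_\psi(-,(B',\psi u,U))\to\tilde\TTT_\psi(-,(B,1,U))\to T_\psi M\to0
\]
gives $\Ext^1(T_\psi M,T_\psi M')=(T_\psi M')_{\psi u}(B',U)$. This module is free
on $\{u'\mid u'\sim u\}$, so full faithfulness forces that set to be $\{u\}$.
\end{proof}

\begin{example}
The comparison fails if both prestacks are lax in the sense of \cite{DHL}, that
is, if the twists $c:v^\ast u^\ast\to(uv)^\ast$ need not be invertible. The
compatibility between the restriction maps of a bimodule then reads
$c\cdot\rho^v\rho^u(m)=\rho^{uv}(m)\cdot c$.

Let $k$ be a field and $\uuu$ the poset $0\xrightarrow{v}1\xrightarrow{u}2$. Take
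$\aaa(i)=k$, with identity restriction functors and with zero twist for the pair
$(u,v)$. The compatibility is vacuous. So $\aaa$-bimodules are representations of
a quiver without relations, and $\Ext^2(\aaa,\aaa)=0$. In the graded category
$\AAA$, each $\AAA_w$ is $k$ and the product $\AAA_u\otimes\AAA_v\to\AAA_{uv}$ is
zero. Its normalized graded Hochschild complex is $k^3\to k^3\xrightarrow{0}k$.
This complex computes $\Ext^\ast_{\Bimod_\uuu(\AAA,\AAA)}(\AAA,\AAA)$ by
\cite[Proposition 3.13]{Lmap}, so the graded $\Ext^2$ is $k$.
\end{example}

\end{document}
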